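\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3cm, bottom=3cm, left=3cm, right=3cm]{geometry}

\newcommand\fg{\mathfrak g}
\newcommand\ft{\mathfrak t}
\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\CO{{\mathcal O}}
\newcommand\wti[1]{{\widetilde{#1}}}
\newcommand\tr{\operatorname{tr}}
\newcommand\sgn{\mathsf{sgn}}
\newcommand\St{\mathsf{St}}
\newcommand\reg{\mathsf{r}}
\newcommand\sr{\mathsf{sr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral gaps without the Dirac operator]{Spectral gaps for unitary unramified representations without the Dirac operator}
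\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciubotaru used Dirac cohomology to find the unitary subquotients of the unramified principal series of a split $p$-adic group when the parameter is real and large. We give a more elementary proof, with no spin representations, Kazhdan--Lusztig polynomials or machine computation. For classical groups it rests on the positivity of an antisymmetriser and on a lower bound for the norm of an intertwining operator. For exceptional groups the Casimir inequality suffices. We also complete the lists in types $D_n$ and $B_4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a simple split group of rank at least $2$ over a nonarchimedean local field with $q$ residue classes. Write $\Phi\supset\Phi^+\supset\Pi$ for its roots, positive roots and simple roots, and $W$ for its Weyl group. Let $\fg^\vee$ be the Lie algebra of the dual group, $\ft^\vee$ its Cartan subalgebra, and $\ft$ the dual space of $\ft^\vee$. The coroots $\alpha^\vee\in\ft$ are the roots of $\fg^\vee$, and \emph{Lie types will always refer to $\fg^\vee$}. Fix a $W$-invariant inner product on the real span $\ft^\vee_\bR$ of $\Phi$. For $\nu\in\ft^\vee_\bR$, let $X(\nu)$ be the unramified principal series with Satake parameter $q^\nu$.

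The graded Hecke algebra $\bH=\bC[W]\otimes S(\ft)$ of \cite{L1} has cross relations and star operation
\[
s_\alpha\,\omega-s_\alpha(\omega)\,s_\alpha=\omega(\alpha)\quad(\alpha\in\Pi),\qquad
w^*=w^{-1},\qquad \omega^*=-\omega+\sum_{\beta\in\Phi^+}\omega(\beta)s_\beta\quad(\omega\in\ft_\bR).
\]
By the theorem of Barbasch and Moy \cite{BM1,BM2}, the irreducible subquotients of $X(\nu)$ correspond to the simple $\bH$-modules with central character $\nu$, and the correspondence preserves unitarity. We therefore work with $\bH$. The \emph{dual} of a module is its twist by $s_\alpha\mapsto-s_\alpha$, $\omega\mapsto-\omega$. This operation preserves unitarity and plays the role of Aubert--Zelevinsky duality. The Kazhdan--Lusztig parameter of a simple module $V$ includes a nilpotent element of $\fg^\vee$, whose adjoint orbit we call the \emph{orbit of $V$}.

\subsection{}
For a nilpotent orbit $\CO$ with Lie triple $\{e,h,f\}$, $h\in\ft^\vee_\bR$, put $\nu_\CO=h/2$. We write $\nu_\reg$ and $\nu_\sr$ when $\CO$ is regular or subregular. Let $\CO_0$ be the sub-subregular orbit if the rank is at least $4$ and the type is neither $C$ nor $D$, and the subregular orbit otherwise. Put $\nu_0=\nu_{\CO_0}$. The regular orbit, the subregular orbit and $\CO_0$ are called \emph{large}.

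\begin{theorem}\label{t:main}
Let $V$ be a simple $\bH$-module with central character $\nu\in\ft^\vee_\bR$, where $|\nu|\ge|\nu_0|$. Then $V$ is unitary if and only if, possibly after replacing $V$ by its dual, one of the following holds:
\begin{enumerate}
\item $V$ is tempered and $\nu\in W\nu_\CO$ for a large orbit $\CO$;
\item $\nu\in W\nu_0$ and the orbit of $V$ is in the last column of Table \ref{tab:main}.
\end{enumerate}
In rank $2$, all simple modules with central character $\nu_\sr$ are unitary.
\end{theorem}

\begin{table}[ht]\centering
\begin{tabular}{|l|l|l|}
\hline
$\fg^\vee$ & $\CO_0$ & Orbits in case (2)\\
\hline
$A_2$, $B_3$, $E_6$, $E_8$ & $(2,1)$, $(5,1,1)$, $D_5$, $E_8(a_2)$ & none\\
$A_3$ & $(3,1)$ & $(2,2)$\\
$A_{n-1}$, $n\ge5$ & $(n-2,2)$ & $(n-2,1,1)$; also $(3,3)$ if $n=6$\\
$B_2$ & $(3,1,1)$ & $(2,2,1)$\\
$B_n$, $n\ge4$ & $(2n-3,3,1)$ & $(2n-3,2,2)$, $(2n-3,1^4)$;\\
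 & & \quad also $(4,4,1)$, $(3,3,3)$ if $n=4$\\
$C_n$, $n\ge3$ & $(2n-2,2)$ & $(2n-2,1,1)$; also $(3,3)$ if $n=3$\\
$D_n$, $n\ge4$ & $(2n-3,3)$ & $(2n-3,1^3)$; also both $(4,4)$ if $n=4$\\
$G_2$ & $G_2(a_1)$ & $\wti A_1$\\
$F_4$ & $F_4(a_2)$ & $B_3$, $C_3$\\
$E_7$ & $E_7(a_2)$ & $E_6$\\
\hline
\end{tabular}
\smallskip
\caption{The non-tempered unitary modules at $\nu_0$ in case (2)}\label{tab:main}
\end{table}

Tempered modules exist at every $\nu_\CO$, and the only one at $\nu_\reg$ is the Steinberg module. So this is Ciubotaru's theorem \cite[Theorem 1.2]{Ci}, together with the lists in \cite[Theorem 5.2]{Ci} to which it refers. The case $\nu=\nu_\reg$ is due to Casselman \cite{Cas}. The lists printed in \cite{Ci} need two corrections: they omit the row $D_n$ of Table \ref{tab:main}, although $(2n-3,1^3)$ is found in the proof there, and they omit the two extra orbits of $B_4$. See Remark \ref{r:compare}.

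The proof in \cite{Ci} uses the Dirac inequality and Vogan's conjecture \cite{BCT}, and the description of the spin representations of $W$ by Green polynomials \cite{CH}. It also uses computer calculations with spin characters, tables of Kazhdan--Lusztig polynomials, and unitarity results in small rank. None of these is needed here. We use the Kazhdan--Lusztig classification, basic facts about induction, a few entries of the Springer correspondence, and the ordinary characters of $W$ at products of two reflections.

For classical types there are two main points. First, a segment of length $a$ and centre $t$ at the front of a Langlands parameter satisfies $a(2t+1)\le N$, where $N$ is the dimension of the standard representation (Lemma \ref{l:rect}). Second, the multiplicities of the eigenvalues of $\nu$ of good parity decrease away from $0$ (Proposition \ref{p:unimodal}). The first point produces the lists, and the second replaces Vogan's conjecture.

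\smallskip

Several ideas are borrowed. The Casimir inequality is from \cite{BCT}. In exceptional types we follow \cite{Ci} in combining lowest $W$-types with tensoring by the reflection representation. In type $A$, Lemma \ref{l:rect} is a form of Bernstein's positivity of the exponents of derivatives \cite{Be}. Deforming a parameter to bound the gaps between its coordinates is a familiar device; compare Tadi\'c \cite{Ta2}. The modules with a single $W$-type that we meet are known \cite{CM}. Proposition \ref{p:unimodal} can also be deduced from far deeper results: Tadi\'c's classification for $GL(n)$ \cite{Ta1}, and the theorem of Atobe and M\'inguez \cite{AM}, extended in \cite{HLL}, that the good parity part of a unitary representation is of Arthur type. For bad parity see \cite{Lo}. We use none of these classifications.

\section{The Casimir inequality}

For $\omega\in\ft_\bR$ put $T_\omega=\frac12\sum_{\beta>0}\omega(\beta)s_\beta$ and $\wti\omega=\omega-T_\omega$. The defining relations give (see \cite[\S2]{BCT})
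\begin{equation}\label{e:tilde}
\wti\omega^*=-\wti\omega,\qquad w\,\wti\omega\,w^{-1}=\wti{w(\omega)},\qquad [\wti\omega,\wti{\omega'}]\in\bC[W].
\end{equation}
For an irreducible $W$-representation $\sigma$ define
\[
c(\sigma)=c(\sigma\otimes\sgn)=\frac14\sum_{\alpha,\beta>0}(\alpha,\beta)\,\frac{\tr\sigma(s_\alpha s_\beta)}{\dim\sigma}.
\]

\begin{lemma}\label{l:cas}
Let $V$ be a simple unitary module with real central character $\nu$.
\begin{enumerate}
\item If $v$ is a unit eigenvector of $\omega\in\ft_\bR$, its eigenvalue is $\langle T_\omega v,v\rangle$.
\item If $\sigma$ occurs in $V$, then $|\nu|^2\le c(\sigma)$. Equality forces $V|_W=\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The eigenvalue is real, and $\langle\wti\omega v,v\rangle$ is imaginary.

(2) Identify $\ft_\bR$ with $\ft_\bR^\vee$ and take an orthonormal basis $\{\omega_i\}$. By (\ref{e:tilde}), $s_\beta$ anticommutes with $\wti\beta$. Hence the cross terms in $\sum(\wti\omega_i+T_{\omega_i})^2$ cancel, and
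$\sum\omega_i^2=\sum\wti\omega_i^2+\sum T_{\omega_i}^2$. The first two sums commute with $W$. So does the third, which therefore acts on $\sigma$ by $c(\sigma)$. For $v$ of type $\sigma$ this gives
\begin{equation}\label{e:cas}
\sum_i\|\wti\omega_iv\|^2=(c(\sigma)-|\nu|^2)\|v\|^2 .
\end{equation}
In case of equality, each copy of $\sigma$ is killed by all $\wti\omega$, so it is a submodule.
\end{proof}

To compute $c(\sigma)$, group the pairs $\alpha\ne\beta$ by the plane that they span. Let $r_j$ denote $\tr\sigma(g)/\dim\sigma$ for a rotation $g$ of order $j$ of that plane. Then $c(\sigma)$ is $\frac14\sum_{\alpha>0}|\alpha|^2$, plus $\frac14|\alpha|^2r_3$, $|\alpha|^2r_4$ or $|\alpha|^2(r_3+3r_6)$ for each plane of type $A_2$, $B_2$ or $G_2$ respectively. Here $\alpha$ is a shortest root in the plane.

\section{Recollections about induced modules}

\subsection{}
For $J\subset\Pi$ let $\bH_J=\bC[W_J]\otimes S(\ft)$, with its own star operation. Let $W^J$ be the set of shortest representatives of $W/W_J$, and $R_J$ the set of positive coroots outside the subsystem of $J$. The induced module
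\[
I_J(U)=\bH\otimes_{\bH_J}U=\bigoplus_{y\in W^J}y\otimes U
\]
has the weights $y\lambda$, where $y\in W^J$ and $\lambda$ is a weight of $U$. Its hermitian dual is $I_J(U^h)$, where $U^h$ is the hermitian dual of $U$. If $U$ is unitary, then $I_J(U)$ is unitary for the orthogonal sum of the forms on the spaces $y\otimes U$ \cite{BM3}. Since $\omega^*=-w_0\cdot w_0(\omega)\cdot w_0$, the real weights of a hermitian module are permuted by $-w_0$.

We use the usual deformation principle.
\begin{enumerate}
\item[(D)] Suppose that a continuous family of modules on a fixed space is simple and hermitian on an interval, and unitary at one of its points. Then it is unitary on the whole interval, and all composition factors at the endpoints are unitary.
\end{enumerate}
Indeed, the signature is constant. Near an endpoint, the generators stay bounded in orthonormal bases by (\ref{e:cas}), so one can pass to a unitary limit with the same character.

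The intertwining elements $\iota_\alpha=s_\alpha-1/\alpha^\vee$, $\alpha\in\Pi$, satisfy $\iota_\alpha\omega=s_\alpha(\omega)\iota_\alpha$, $\iota_\alpha^2=1-(\alpha^\vee)^{-2}$ and the braid relations \cite{L1}. Their product along a reduced word for $y$ has the form $\iota_y=y+\sum_{y'<y}y'f_{y'}$. Here the $f_{y'}$ are polynomials in the inverses of the positive coroots that $y$ makes negative.

Let $w$ be the longest element of $W^J$ and put $J'=w(J)\subset\Pi$. Let $U$ be a simple $\bH_J$-module with central character $\lambda\in\ft^\vee$, and $wU$ its transport to $\bH_{J'}$. If no $\gamma\in R_J$ vanishes at $\lambda$, then $\iota_{w^{-1}}$ and $\iota_w$ define $\bH$-maps $A:I_J(U)\to I_{J'}(wU)$ and $A':I_{J'}(wU)\to I_J(U)$ with
\begin{equation}\label{e:A}
A(1\otimes v)=w^{-1}\otimes v+\cdots,\qquad A'(1\otimes v)=w\otimes v+\cdots,\qquad A'A=\prod_{\gamma\in R_J}\bigl(1-\gamma(\lambda)^{-2}\bigr).
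\end{equation}
The omitted terms lie in the summands for the other cosets.

\begin{lemma}\label{l:equiv}
Suppose $\gamma(\lambda)\notin\{0,\pm1\}$ for all $\gamma\in R_J$. Then $I_J$ is an equivalence from finite-dimensional $\bH_J$-modules with weights in $W_J\lambda$ to finite-dimensional $\bH$-modules with weights in $W\lambda$.
\end{lemma}

\begin{proof}
The stabiliser of $\lambda$ is generated by reflections, so it lies in $W_J$. Thus the sets $yW_J\lambda$, $y\in W^J$, are disjoint. In any module, $\iota_y$ maps the generalised weight spaces for $W_J\lambda$ bijectively onto those for $yW_J\lambda$. Taking the sum of the former is therefore inverse to $I_J$.
\end{proof}

\subsection{}
We need the following parts of the classification \cite{KL,L2,L3}; see also \cite{BM1,BM3,BC}.
\begin{enumerate}
\item[(K1)] The simple modules with real central character are the $V(e,\nu,\phi)$, for triples taken up to conjugacy. Here $[\nu,e]=e$, and $\phi$ is an irreducible representation, of Springer type, of the component group $A(e,\nu)$ of the centraliser. One can write $\nu=h/2+z$, with $z$ in the Lie algebra of the centraliser $Z$ of a triple $\{e,h,f\}$. Then $|\nu|^2=|h/2|^2+|z|^2$.
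\item[(K2)] A module is tempered if its weights lie in $-\mathcal C$, where $\mathcal C=\sum_{\alpha\in\Pi}\bR_{\ge0}\alpha$. For $V(e,\nu,\phi)$ this means $z=0$, and it implies unitarity. The module is hermitian exactly when $(z,\phi)$ is $Z$-conjugate to $(-z,\phi)$.
\item[(K3)] Take $z$ dominant and let $J$ be the set of simple roots orthogonal to it. Then $V(e,\nu,\phi)$ is the unique simple quotient of the standard module $I_J(\tau\otimes\bC_z)$, where $\tau$ is the tempered $\bH_J$-module with parameter $(e,h/2,\phi)$. The other composition factors have strictly larger orbits. If $A(e,\nu)\to A(e)$ is onto, then $I_J(\tau)$ is simple.
\item[(K4)] $V(e,\nu,\phi)$ contains a \emph{lowest $W$-type} $\sigma(e,\psi)\otimes\sgn$, for a representation $\psi$ of $A(e)$ whose restriction contains $\phi$. Here $\sigma(e,\psi)$ is the Springer representation, normalised as in \cite[\S13.3]{Ca}. The dual of $V(e,h/2,1)$ is the spherical module $V(0,h/2,1)$.
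\end{enumerate}
Suppose that $A(e,\nu)\to A(e)$ is onto and that $z$ is conjugate to $-z$ under the identity component of $Z$. Then the family
\begin{equation}\label{e:Y}
Y_t=I_J(\tau\otimes\bC_{tz}),\qquad t\ge0,
\end{equation}
is simple and unitary at $t=0$, and hermitian wherever it is simple. By (D), $V(e,\nu,\phi)$ is unitary provided that $Y_t$ is simple for $0<t<1$.

\subsection{}\label{s:seg}
Let $\fg^\vee$ be $\mathfrak{sl}(n)$, $\mathfrak{so}(2n+1)$, $\mathfrak{sp}(2n)$ or $\mathfrak{so}(2n)$, with $n\ge3,2,3,4$ respectively. Let $E$ be its standard representation and $N=\dim E$. We use the usual coordinates $x_1,\dots,x_n\in\ft$, with $|\nu|^2=\sum x_i(\nu)^2$; in type $A$ we pass freely to $\mathfrak{gl}(n)$. For a hermitian simple module $V=V(e,\nu,\phi)$, set
\[
d(x)=\dim\ker(\nu-x\mid E)=d(-x),\qquad m=\max\{x: d(x)\neq0\},\qquad k=2m+1.
\]

Split $E$ into $\nu$-stable Jordan blocks of $e$. The eigenvalues of $\nu$ on a block form a \emph{segment} $[x,y]=\{x,x+1,\dots,y\}$, whose centre is the eigenvalue of $z$. The multiset of segments of $V$ is stable under negation; in type $A$ this is (K2).

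For a segment $\Delta$ of length $a$, let $\St(\Delta)$ be the one-dimensional module for $\mathfrak{gl}(a)$ on which $S_a$ acts by $\sgn$ and $x_1,\dots,x_a$ act by the entries of $\Delta$ in increasing order. Write $\times$ for induction. By \cite{Ze}, $\St(\Delta)\times\St(\Delta')$ is simple and isomorphic to $\St(\Delta')\times\St(\Delta)$, unless $\Delta\cup\Delta'$ is a segment different from $\Delta$ and $\Delta'$.

Up to the diagram automorphism in type $D$, the standard module of $V$ is
\[
\St(\Delta_1)\times\dots\times\St(\Delta_r)\times\tau_0 .
\]
The $\Delta_i$ are the segments with positive centre, in decreasing order of centres, and $\tau_0$ is tempered. In type $A$, all segments appear and $\tau_0$ is absent.

A segment $\Delta$ of $V$ that ends at $m$ has length $a\le k$, and $\sum_{x\in\Delta}(2x+1)=a(k+1-a)$. If $a<k$, its centre is positive and it contains every segment that precedes it in the product. \emph{So all such segments can be moved to the front.}

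\section{Non-unitarity certificates}

In this section $\fg^\vee$ is classical, and $V$ is a simple unitary module with real central character $\nu$.

\subsection{}
Put $N_a=N-1$ if the type is $B$ and $a$ is even, and $N_a=N$ otherwise.

\begin{lemma}\label{l:rect}
Let $1\le a\le n$. Suppose that a unit vector $v\in V$ transforms under $S_a$ by $\sgn$, and that $\sum_{i\le a}(2x_i+1)v=pv$. Then $p\le N_a$. If $p=N_a$ and $a<n$, then $Pv=0$, where $P$ is the projection onto the sign type of $S_{a+1}$.
\end{lemma}

\begin{proof}
Let $s_{ij}$ be the transpositions, $\epsilon_i$ the sign changes, and $\bar s_{ij}=\epsilon_i\epsilon_js_{ij}$. We have $(a+1)Pv=v-\sum_{i\le a}s_{i,a+1}v$, so
\[
\sum_{i\le a}\langle s_{i,a+1}v,v\rangle=1-(a+1)\|Pv\|^2\le1 .
\]
The same bound holds for $\sum_{i\le a}s_{ij}$ and for $\sum_{i\le a}\bar s_{ij}$, for each $j>a$. Apply Lemma \ref{l:cas}(1) to $\omega=x_1+\dots+x_a$. In type $A$, $2T_\omega=\sum_{i\le a<j}s_{ij}$, which gives $p-a\le n-a$. In types $B$, $C$, $D$,
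\[
2T_\omega=\sum_{i\le a<j}(s_{ij}+\bar s_{ij})+2\sum_{i<j\le a}\bar s_{ij}+\kappa\delta,\qquad \delta=\epsilon_1+\dots+\epsilon_a,
\]
with $\kappa=2,1,0$ respectively. The middle term acts on $v$ as $-2\sum_{i<j\le a}\epsilon_i\epsilon_j=a-\delta^2$. Hence
\[
p\le 2n+\langle(\kappa\delta-\delta^2)v,v\rangle\le N_a,
\]
because the eigenvalues of $\delta$ are integers congruent to $a$ modulo $2$. In every type, equality requires equality in the first display.
\end{proof}

\begin{corollary}\label{c:rect}
Let $\Delta$ be a segment of $V$ that ends at $m$ and has length $a<k$. Let $V_0$ be the simple module whose parameter is obtained by deleting $\Delta$ and, outside type $A$, also $-\Delta$.
\begin{enumerate}
\item $a(k+1-a)\le N_a$. If equality holds and $a<n$, then $m-a$ is the only eigenvalue of the first coordinate $x_{a+1}$ on $V_0$.
\item If $V$ has two such segments, then $2k\le N$.
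\end{enumerate}
\end{corollary}

\begin{proof}
(1) Move $\Delta$ to the front. Then $V$ contains $\St(\Delta)\otimes Y$, where $Y$ is a nonzero quotient of the standard module of $V_0$. Lemma \ref{l:rect} gives the inequality. Suppose that equality holds, and let $v\in\St(\Delta)\otimes Y$ be an eigenvector of $x_{a+1}$ with eigenvalue $x$. It defines a nonzero map $\St(\Delta)\times\St([x,x])\to V$. This map is not injective, since $Pv=0$. So the product is reducible, and $x\in\{m-a,m+1\}$. As $x\le m$ and $V_0$ is a quotient of $Y$, the claim follows.

(2) Move both segments to the front. The module $\St(\Delta)\times\St(\Delta')$ is simple, so it embeds in $V$, and it contains $\sgn$. Lemma \ref{l:rect} gives $a(k+1-a)+a'(k+1-a')\le N$. Each summand is at least $k$.
\end{proof}

The corollary is weak when $a=1$. Duality lets us avoid that case.

\begin{lemma}\label{l:two}
Suppose $d(m)=1$ and $d(m-1)\ne0$. Outside type $A$, suppose also that $m\ge1$. Then the segment ending at $m$ has length at least $2$, either in $V$ or in its dual.
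\end{lemma}

\begin{proof}
If not, $x_1$ has both eigenvalues $m$ and $-m$ on $V$. Let $J=\{\alpha\in\Pi:x_1(\alpha)=0\}$. Choose a simple $\bH_J$-submodule $U\subset V$ on which $x_1=m$, and let $\pi:I_J(U)\to V$ be the resulting surjection. By the hypotheses, no $\gamma\in R_J$ vanishes at a weight of $U$, and some $\gamma$ equals $1$. So the maps in (\ref{e:A}) are defined and $A'A=0$.

Since $d(m)=1$, the generalised $m$-eigenspace of $w(x_1)$ in $I_J(U)$ has dimension $\dim U$. By (\ref{e:A}) it equals $A'(1\otimes wU)$. Likewise, that of $x_1$ in $I_{J'}(wU)$ equals $A(1\otimes U)$. The weights of $V$ are permuted by $-w_0$, so $w(x_1)=w_0(x_1)$ has the eigenvalue $m$ on $V$. Therefore $\pi A'$ is nonzero, hence onto. As $x_1$ has the eigenvalue $m$ on $V$, we get $\pi A'A\ne0$, a contradiction.
\end{proof}

\subsection{}
Call a real number \emph{good} if it lies in $\frac12\bZ$ (type $A$), in $\bZ$ (types $B$, $D$), or in $\frac12+\bZ$ (type $C$).

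\begin{proposition}\label{p:unimodal}
If $x\ge0$ is good, then $d(x)\ge d(x+1)$.
\end{proposition}

\begin{proof}
Put $a=2x+1$. View $\mathfrak{gl}(a)\oplus\fg^\vee$ as a Levi subalgebra of a larger algebra of the same series. For $u\in i\bR$, the module $U=\St([u-x,u+x])\otimes V$ is unitary; let $\lambda_u$ be its central character. For $u\neq0$, the modules $I_J(U)$ and $I_{J'}(wU)$ are unitary, and simple by Lemma \ref{l:equiv}. So $A$ and $A'$ are scalar multiples of isometries. The displayed terms in (\ref{e:A}) show that both have norm at least $1$. Hence
\[
\Bigl|\prod_{\gamma\in R_J}\bigl(1-\gamma(\lambda_u)^{-2}\bigr)\Bigr|\ge1 .
\]
Each $\gamma(\lambda_u)$ is $\gamma(\lambda_0)+u$ or $\gamma(\lambda_0)+2u$. Let $n_j=n_{-j}$ be the number of $\gamma\in R_J$ with $\gamma(\lambda_0)=j$. The product has order $2(n_1-n_0)$ at $u=0$, and so $n_0\ge n_1$.

Now $R_J$ consists of the weights of $\bC^a\otimes E^*$, together with those of $\bigwedge^2\bC^a$ (types $B$, $D$) or $S^2\bC^a$ (type $C$). The first space contributes $\sum_{j=-x}^x(d(j)-d(j+1))=d(x)-d(x+1)$ to $n_0-n_1$. The second contributes the dimension of its invariants under the principal $\mathfrak{sl}(2)$ of $\mathfrak{gl}(a)$. This is zero, since $a$ is odd in types $B$, $D$ and even in type $C$.
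\end{proof}

\section{Unitarity results}

\subsection{}
We first treat the classical types at the parameters of the large orbits.

\begin{proposition}\label{p:list}
Let $\fg^\vee$ be classical and $\CO$ large. A simple module with central character $\nu_\CO$ is unitary if and only if it or its dual satisfies (1) or (2) of Theorem \ref{t:main}.
\end{proposition}

\begin{proof}
Let $V$ be unitary. Here $k$ is the largest part of $\CO$, and it is not repeated. By Lemma \ref{l:two} we may assume that the segment $\Delta$ ending at $m$ has length $a\ge2$.

Suppose $a=k$. If the remaining eigenvalues are all zero, then $V$ is tempered. Otherwise $\CO=\CO_0$, and they are $\{\pm\frac12\}$ in types $A$ and $C$, $\{0,\pm1\}$ in type $D$, or $\{0,0,\pm1\}$ in type $B$. Dividing them symmetrically into segments, we find that $V$ is tempered or has orbit $(k,1,1)$, $(k,1^3)$, $(k,2,2)$ or $(k,1^4)$, as in Table \ref{tab:main}.

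Suppose $a<k$. Corollary \ref{c:rect} gives $2(k-1)\le a(k+1-a)\le N$. This forces $\CO=\CO_0$ and type $A_3$, $A_4$, $A_5$, $B_2$, $B_4$, $C_3$ or $D_4$. Type $A_4$ is impossible, since the segments $\pm[0,1]$ would need $d(0)\ge2$. If $a=k-1$, then $\pm\Delta$ use all the eigenvalues, except for one zero in type $B$. The orbit is then $(a,a)$ or $(a,a,1)$, which is in Table \ref{tab:main}. In the remaining cases, equality holds in Corollary \ref{c:rect}(1):
\begin{itemize}
\item $B_4$, $a=3$. Then $x_4=-1$ on $V_0$, and the orbit is $(3,3,3)$.
\item $A_5$ or $C_3$, $a=2$. Then $x_3\ne\frac12$ on $V_0$, so $\{\frac12\}$ is not a segment, and the orbit is $(2^3)$.
\item $D_4$, $a=2$. Then $V_0$ is one-dimensional of weight $(0,\pm1)$, and the orbit is $(2^4)$.
\item $B_4$, $a=2$. Then $V_0$ is one of the four simple modules of type $B_2$ with central character $(1,0)$. It has no weight $(\pm1,0)$, so it is neither the spherical module nor its dual. By (K4), the orbit of $V$ is $(2^4,1)$, or else $(3,2,2,1,1)$ with $\phi\ne1$.
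\end{itemize}
For the last three items, Table \ref{tab:small} gives the lowest $W$-type $\sigma$ and shows that $c(\sigma)=|\nu_0|^2$. By Lemma \ref{l:cas}(2), the dual of $V$ consists of the single $W$-type $\sigma\otimes\sgn$. By (K4) its orbit is the one in the last column, so it satisfies (1) or (2).

\begin{table}[ht]\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\fg^\vee$ & Orbit of $V$ & $\sigma$ & $r_3$ & $r_4$ & $c(\sigma)$ & Orbit of the dual\\
\hline
$A_5$ & $(2^3)$ & $(3,3)$ & $-\frac15$ & & $\frac{15}2+10r_3=\frac{11}2$ & $(3,3)$\\
$C_3$ & $(2^3)$ & $(1)\times(2)$ & $0$ & $-\frac13$ & $\frac{15}4+2r_3+3r_4=\frac{11}4$ & $(3,3)$\\
$D_4$ & $(2^4)$ & $((2)\times(2))^\pm$ & $0$ & & $6+8r_3=6$ & $(4,4)$\\
$B_4$ & $(2^4,1)$ & $(2,2)\times\emptyset$ & $-\frac12$ & $0$ & $10+8r_3+12r_4=6$ & $(5,3,1)$\\
$B_4$ & $(3,2,2,1,1)$ & $(1)\times(3)$ & $\frac14$ & $-\frac12$ & $10+8r_3+12r_4=6$ & $(4,4,1)$\\
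\hline
\end{tabular}
\smallskip
\caption{The cases $a=2<k-1$}\label{tab:small}
\end{table}

Conversely, let $V$ satisfy (2). Its segments are determined by their lengths. All are centred at $0$, except for one pair $\pm\Delta$. Thus $z$ lies in a factor $GL(2)$, $Sp(2)$, $O(3)$ or $O(4)$ of the centraliser, and has two nonzero eigenvalues there. The hypotheses of (\ref{e:Y}) hold, so it suffices to show that $Y_t$ is simple for $0<t<1$.

The centre of $\Delta$ is $1$ for the orbits $(k,1^3)$, $(k,1^4)$ and $(3,3,3)$, and $\frac12$ for the others. Hence no $\gamma\in R_J$ is integral at $h/2+tz$, and Lemma \ref{l:equiv} applies, except for $(3,3,3)$ at $t=\frac12$. There the eigenvalues are $\pm\frac32,\pm\frac12,\pm\frac12,\pm1,0$. A larger orbit would need a segment of length at least $5$ or two of length $4$. Neither is available, so $Y_{1/2}$ is simple by (K3).
\end{proof}

\subsection{}
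We now prove the spectral gaps in the classical types.

\begin{proposition}\label{p:gaps}
Let $\fg^\vee$ be classical, and let $V$ be a simple unitary module with real central character $\nu$. If $|\nu|\ge|\nu_0|$, then $\nu\in W\nu_\CO$ for a large orbit $\CO$.
\end{proposition}

\begin{proof}
Call a coroot \emph{critical} if its value at $\nu$ is $0$ or $\pm1$. Choose a counterexample with as many critical coroots as possible. A \emph{chain} is a maximal segment contained in $\{x:d(x)\ne0\}$.

\smallskip
\emph{Step 1. Every chain is centred at $0$, and $d(\frac12)\ne1$ in types $B$ and $D$.}

Suppose not. If a chain $S$ is not centred at $0$, let $f$ be $\pm1$ on $\pm S$ and $0$ elsewhere. Otherwise $d(\frac12)=1$ in type $B$ or $D$; then let $f$ be the sign function on $\frac12+\bZ$ and $0$ elsewhere. Let $\eta\ne0$ have coordinates $f(x_i(\nu))$. Each coroot is a difference of two weights of $E$, which are not opposite in types $B$ and $D$. Hence all critical coroots vanish on $\eta$. Since $V$ is hermitian, some $w_1\in W$ sends $\nu$ to $-\nu$. Since $f$ is odd, also $w_1\eta=-\eta$.

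Changing the sign of $\eta$ and conjugating, we may assume that $(\nu,\eta)\ge0$ and that $\eta$ is dominant. Let $J$ be the set of simple roots orthogonal to $\eta$. The longest element $w$ of $W^J$ sends $\eta$ to $-\eta$, so $J'=J$ and $ww_1\in W_J$.

By Lemma \ref{l:equiv}, $V=I_J(U)$ for a simple $U$ with central character $\nu$. Put $U_s=U\otimes\bC_{s\eta}$. Let $s_1\in(0,\infty]$ be the first $s>0$ at which some $\gamma\in R_J$ is critical for $\nu+s\eta$. For $0\le s<s_1$, the module $I_J(U_s)$ is simple, and by (\ref{e:A}) its hermitian dual is $I_J(wU_s^h)$. The module $wU^h$ has central character $ww_1\nu\in W_J\nu$, so Lemma \ref{l:equiv} at $s=0$ gives $wU^h\cong U$. As $w\eta=-\eta$, it follows that $wU_s^h\cong U_s$. By (D), $I_J(U_s)$ is unitary for $0\le s<s_1$. Lemma \ref{l:cas}(2) now shows that $s_1<\infty$.

The composition factors of $I_J(U_{s_1})$ are unitary. Their central character $\nu_1=\nu+s_1\eta$ has more critical coroots than $\nu$, and $|\nu_1|>|\nu_0|$. So $\nu_1$ is conjugate to $\nu_\reg$, or to $\nu_\sr$ in type $A$ or $B$ of rank at least $4$. By Proposition \ref{p:list}, each factor or its dual is tempered. Thus all weights of $I_J(U_{s_1})$ lie in $\mathcal C\cup-\mathcal C$.

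Let $\lambda$ be a weight of $U_{s_1}$. Then $(\lambda,\eta)>0>(w\lambda,\eta)$, so $\lambda\in\mathcal C$ and $w\lambda\in-\mathcal C$. Following a reduced word for $w$, we find weights $\mu\in\mathcal C$ and $s_\alpha\mu\in-\mathcal C$ with $\alpha$ simple. This forces $\mu\in\bR\alpha$. But at $\nu_\reg$ the only available weights are $\pm\frac12\sum_{\beta>0}\beta$, and in the other case $\nu_\sr$ has more than two nonzero coordinates. This is a contradiction.

\smallskip
\emph{Step 2. All eigenvalues are good.}

By Step 1 they lie in $\frac12\bZ$, which settles type $A$. In the other types, let $y_1\le\dots\le y_n$ be the absolute values of the coordinates of $\nu$. By Step 1, $y_{i+1}\le y_i+1$. Suppose some $y_i$ is not good. Then Step 1 gives $y_1=0$ in type $C$, and at least two $y_i$ equal to $\frac12$ in types $B$ and $D$. We show that $|\nu|<|\nu_0|$.

This is clear in $B_2$ and $B_3$, where $|\nu_0|^2$ is $1$ and $5$. In the other cases the coordinates of $\nu_0$ are
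\[
(\tfrac12,\tfrac12,\tfrac32,\dots,n-\tfrac32)\ \text{ in type $C$},\qquad (0,1,1,2,\dots,n-2)\ \text{ in types $B$, $D$}.
\]
Suppose first that some $y_j$ is good. In type $C$ we get $y_1=0$ and $y_i\le i-\frac32$ for $i\ge2$. In types $B$ and $D$ we get $y_1,y_2\le\frac12$ and $y_i\le i-2$ for $i\ge3$. Both give $|\nu|<|\nu_0|$.

Suppose now that no $y_j$ is good. We claim that either $k\le n$, or $k=n+1$ and $d(m)=1$. We may assume $m\ge1$. If $[-m,m]$ is a segment of $V$, then the parity of its length forces it to occur twice, so $2k\le N$. If it is not a segment and $d(m)\ge2$, then $2k\le N$ by Corollary \ref{c:rect}(2). If $d(m)=1$, Lemma \ref{l:two} and Corollary \ref{c:rect}(1), applied to $V$ or its dual, give $2(k-1)\le N$. This proves the claim.

So either all $y_i\le\frac{n-1}2$, or $y_n=\frac n2$ and the others are at most $\frac n2-1$. In both cases the $j\ge2$ largest $y_i^2$ have sum at most $\frac14j(n-1)^2+\frac12$. Take $j=n-1$ in type $C$ and $j=n-2$ in types $B$ and $D$. We obtain, respectively,
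\begin{align*}
|\nu|^2&\le\tfrac14(n-1)^3+\tfrac12=|\nu_0|^2-\tfrac1{12}\bigl(n(n-1)(n-2)-3\bigr),\\
|\nu|^2&\le\tfrac14(n-2)(n-1)^2+1=|\nu_0|^2-\tfrac1{12}(n-1)(n-2)(n-3).
\end{align*}
Both bounds are less than $|\nu_0|^2$, since $n\ge3$ in the first line and $n\ge4$ in the second.

\smallskip
\emph{Step 3.} By Proposition \ref{p:unimodal}, the eigenvalues of $\nu$ can be divided into segments centred at $0$. Their lengths $p_i$ are odd in types $B$ and $D$, and even in type $C$. So $\nu\in W\nu_\CO$ for the orbit $\CO$ with parts $p_i$, and $\tr(\nu^2\mid E)=\frac1{12}\sum(p_i^3-p_i)$. By convexity, this sum is strictly increasing in the dominance order. A partition of this kind is either large or strictly dominated by $\CO_0$. Since $|\nu|\ge|\nu_0|$, the orbit $\CO$ is large, and $V$ is not a counterexample.
\end{proof}

\subsection{}
We turn to the exceptional types.

\begin{proposition}\label{p:exc}
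The equivalence in Theorem \ref{t:main} holds when $\fg^\vee$ is exceptional.
\end{proposition}

\begin{proof}
Let the long roots of $\Phi$ have squared length $2$, or $6$ in $G_2$. Table \ref{tab:exc} lists, up to tensoring with $\sgn$, all $\sigma$ with $c(\sigma)\ge|\nu_0|^2$. It is read off from the ordinary character tables \cite{Fr1,Fr2,Ko}; in type $E$ a single column is needed. In $F_4$, the ratios $r_3$ and $r_3'$ refer to long and short roots. The representations $\theta$ and $\theta'$ are the two $\phi_{2,4}$, trivial on the long and on the short reflections respectively. The notation and the data on nilpotent orbits are from \cite[Chapter 13]{Ca}.

\begin{table}[ht]\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & & & \multicolumn{2}{c|}{$c(\sigma)>|\nu_0|^2$} & \\
\cline{4-5}
$\fg^\vee$ & $c(\sigma)$ & $|\nu_0|^2$ & $\Sigma$ & $\Lambda$ & $c(\sigma)=|\nu_0|^2$\\
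\hline
$E_6$ & $18+60r_3$ & $30$ & $1,\ \ft,\ \phi_{20,2}$ & & $\phi_{15,5}$\\
$E_7$ & $\frac{63}2+168r_3$ & $\frac{159}2$ & $1,\ \ft,\ \phi_{27,2}$ & & $\phi_{21,3},\ \phi_{21,6}$\\
$E_8$ & $60+560r_3$ & $260$ & $1,\ \ft,\ \phi_{35,2}$ & & $\phi_{28,8}$\\
$F_4$ & $9+8r_3+4r_3'+18r_4$ & $9$ & $1,\ \ft,\ \phi_{9,2},\ \theta,\ \theta\otimes\ft$ & $\bigwedge^2\ft$ & $\theta',\ \theta'\otimes\ft,\ \phi_{12,4}$\\
$G_2$ & $6+2r_3+6r_6$ & $2$ & $1$ & $\bigwedge^1\ft$ & $\phi'_{1,3},\ \phi_{2,2}$\\
\hline
\end{tabular}
\smallskip
\caption{The $W$-types allowed by the Casimir inequality}\label{tab:exc}
\end{table}

Let $V$ be unitary with $|\nu|\ge|\nu_0|$. We claim that, up to duality, all its $W$-types are of the form $\sigma\otimes\sgn$ with $\sigma$ in the table. If $V$ contains a type from the last column or its sign twist, this follows from Lemma \ref{l:cas}(2). Otherwise $V=V^+\oplus V^0\oplus V^-$, where the summands have types in $\Sigma$, $\{\Lambda\}$ and $\Sigma\otimes\sgn$. Note that $\Lambda\otimes\sgn=\Lambda$. By (\ref{e:tilde}), the operators $\wti\omega$ take the type $\sigma$ to types in $\ft\otimes\sigma$.

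On each member of $\Sigma$, the sum of the long reflections acts by at least $18$, $35$, $72$, $4$, $3$ in the five rows. On $\ft\otimes\sigma$ we have $\sum s\otimes s\ge\sum1\otimes s-\sum(1-s)\otimes1$, and the last sum equals $12$, $18$, $30$, $6$, $3$. This is less than twice the previous number, so $\wti\omega V^+\subset V^+\oplus V^0$.

If $\Lambda=\bigwedge^j\ft$, then $\ft\otimes\Lambda$ is the sum of $\bigwedge^{j-1}\ft$, $\bigwedge^{j+1}\ft$ and one type ($\phi_{16,5}$ or $\phi_{2,2}$) that is absent from $V$. So $\wti\omega V^0\subset V^+\oplus V^-$. Moreover, the components $V^+\to V^0\to V^-$ of $\wti\omega$ are exterior multiplication by $\omega$, tensored with maps of multiplicity spaces. The component $V^+\to V^-$ of $\wti\omega\,\wti{\omega'}$ is therefore alternating in $\omega,\omega'$. By (\ref{e:tilde}) it is also symmetric, so it vanishes. Thus $V^++\sum_\omega\wti\omega V^+$ is a submodule contained in $V^+\oplus V^0$. Hence $V^+=0$ or $V^-=0$, which proves the claim.

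By (K4), the orbit of $V$ is now the Springer orbit of an entry of Table \ref{tab:exc}. These orbits are
\begin{enumerate}
\item[(a)] the large orbits, and $E_6(a_3)$, $E_7(a_3)$, $E_8(a_3)$, $F_4(a_3)$;
\item[(b)] $E_6$ in $E_7$ (for $\phi_{21,3}$), $B_3$ and $C_3$ in $F_4$ (for the two entries of dimension $8$), and $\wti A_1$ in $G_2$ (for $\phi_{2,2}$).
\end{enumerate}
Take the centraliser $Z$ in the adjoint group. In case (a) it is finite, except for $D_5$ in $E_6$, where it is a torus. By (K2), $z=0$ and $V$ is tempered. The last four orbits have $|h/2|<|\nu_0|$, so (1) holds.

In case (b), $Z$ is connected of type $A_1$. The simple modules with this orbit are therefore the quotients $V_t$ of a single family (\ref{e:Y}), with central characters $\nu(t)=h/2+tz$. We have $|h/2|<|\nu_0|$; define $t_0$ by $|\nu(t_0)|=|\nu_0|$. Every strictly larger orbit is large and distinguished. So, by (K3), $Y_t$ is simple unless $\nu(t)\in W\nu_\CO$ for a large $\CO$. In particular it is simple for $t<t_0$, and $V_{t_0}$ is unitary by (D).

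The lowest $W$-type has $c(\sigma)=|\nu_0|^2$ in $E_7$ and $G_2$, and $c(\sigma)\le\frac{21}2<15=|\nu_\sr|^2$ in $F_4$. Hence $Y_t$ is simple on an interval $(t_0,t_1]$ with $|\nu(t_1)|^2>c(\sigma)$. By (D) and Lemma \ref{l:cas}(2), $V_t$ is not unitary for any $t>t_0$. By (D) again, $Y_{t_0}$ must be reducible, so $\nu(t_0)\in W\nu_0$. This is case (2) of the theorem, in both directions.
\end{proof}

\subsection{}
Only the last assertion of Theorem \ref{t:main} remains. At $\nu_\sr$ in type $A_2$ there are two simple modules: a tempered one and its dual. In type $B_2$ there are four: two tempered ones, the one with orbit $(2,2,1)$, and the spherical one, whose dual is tempered. In type $G_2$ there are five: two tempered ones, and one for each of the orbits $\wti A_1$, $A_1$, $0$. By Lemma \ref{l:cas}(2), the module for $\wti A_1$ restricts to $\phi_{2,2}$, so it is self-dual. The two others are then the duals of the tempered modules. All these modules are unitary, and Theorem \ref{t:main} is proved.

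\begin{remark}\label{r:compare}
The statement in \cite{Ci} names some of the duals explicitly. Lemma \ref{l:cas}(2) and (K4) identify them.
\begin{enumerate}
\item In $A_5$ and $C_3$, the unitary module with orbit $(3,3)$ is a single $W$-type by Table \ref{tab:small}, and its dual has orbit $(2^3)$. In $C_3$, the lowest $W$-types $(1^3)\times\emptyset$ and $\emptyset\times(2,1)$, of the second tempered module and of $(4,1,1)$, also have $c=\frac{11}4$. Their duals have orbit $(2,1^4)$, and orbit $(2,2,1,1)$ with $\phi\neq1$. So the non-unitary modules at $\nu_\sr$ in $C_3$ are the two with orbit $(2,2,1,1)$ and $\phi=1$. In $A_3$ they are the two with orbit $(2,1,1)$, which are not hermitian. This agrees with \cite[Tables 1 and 2]{Ci}.
\item The entries that we have added are not duals of modules listed in \cite{Ci}. In $D_n$, the module with orbit $(2n-3,1^3)$ has the weight $(1,2-n,\dots,-1,0)\notin\mathcal C\cup-\mathcal C$, and the two modules $(4,4)$ of $D_4$ are its images under triality. In $B_4$, the dual of the module $(4,4,1)$ has orbit $(3,2,2,1,1)$ by Table \ref{tab:small}. The module $(3,3,3)$ is self-dual, since its lowest $W$-type $(1,1)\times(2)$ is its own sign twist and has $c=6$.
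\end{enumerate}
\end{remark}

\end{document}
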